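\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\vep}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}

\usepackage[margin=0.75in]{geometry}
\begin{document}
\title{The Symmetric Lattice Points of Smooth Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
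Nill conjectured that if a smooth lattice $d$-polytope $P$ has the origin in its interior, then $P\cap(-P)$ contains a lattice basis. The reflexive case is Ewald's conjecture. We prove that for every $\vep>0$, a dilate of $P\cap(-P)$ by a factor depending only on $\vep$ contains more than $(1-\vep)d$ linearly independent lattice points. We also prove Nill's conjecture when the lattice distance from the origin to each facet exceeds a fixed polynomial in $d$. Both results come from an exponential bound for the volumes of all rational sections of the polar polytope, and neither restricts the edges or the number of facets. Finally, we show that the conjectures of Ewald and Nill are equivalent up to taking products with cubes.
\end{abstract}
\maketitle

We fix a lattice $M$ of rank $d\geq 1$ with dual lattice $N$. Polytopes in $M_{\mb R}$ are $d$-dimensional unless we say otherwise.
A lattice polytope $P$ is \emph{smooth} if, at each vertex, the primitive inner normals of the facets through that vertex form a basis of $N$. Such polytopes correspond to ample line bundles on smooth projective toric varieties. When the origin lies in the interior of $P$, the set of \emph{symmetric lattice points} of $P$ is
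\[
\mc E(P):=P\cap(-P)\cap M.
\]
Ewald \cite{Ewa88} asked in 1988 whether every smooth Fano polytope is unimodularly equivalent to a subpolytope of $[-1,1]^d$. In dual terms, his conjecture says that $\mc E(P)$ contains a basis of $M$ when $P$ is smooth and reflexive. The polytope $P\cap(-P)$ has since appeared in Payne's criterion for Frobenius splittings of the diagonal \cite{Pay09} and in McDuff's work on displacing Lagrangian toric fibers \cite{McD11}. Ewald's conjecture was checked for $d\leq 7$ by {\O}bro \cite{Obr07} and proved for deeply monotone polytopes by Crespo, Pelayo and Santos \cite{CPS}. See Tu \cite{Tu26} for further cases and a recent account.

Nill proposed in 2009 that reflexivity should be unnecessary:
\begin{conjecture}[Nill, see \cite{CPS}]\label{conj}
If $P$ is a smooth lattice polytope with the origin in its interior, then $\mc E(P)$ contains a basis of $M$.
\end{conjecture}
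This is proved in \cite{CPS} for $d=2$ and for some special classes in higher dimensions. Even the assertion $\mc E(P)\neq\{0\}$ is of interest. It says that interior lattice points are midpoints of other lattice points, which is necessary for the toric ideal of $P$ to be generated by quadrics (compare Bruns \cite{Bru13}). A difficulty absent from the reflexive case is that the number of facets is unbounded, whereas a smooth reflexive polytope has at most $3d$ facets by Casagrande \cite{Cas06}.

We do not prove Conjecture~\ref{conj} in full. We give estimates toward it that hold for all smooth polytopes in all dimensions. For an origin-symmetric convex body $K\subseteq M_{\mb R}$, let $\lambda_i(K)$ be the least $t$ such that $tK$ contains $i$ linearly independent lattice points, and let $\mu(K)$ be the least $t$ such that $tK+M=M_{\mb R}$. Volumes are normalized so that $M$ has covolume $1$.

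\begin{theorem}\label{main}
There is an absolute constant $C_0\geq 10$ with the following property. Let $P$ be a smooth lattice $d$-polytope, and let $z\in P$ be a point, not necessarily in $M$, whose lattice distance from every facet is at least $\delta\geq 1$. Put $K=(P-z)\cap(z-P)$. Then
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $\vol(K)\geq(\sqrt\delta/C_0)^d$;
\item $\lambda_{d-k+1}(K)\leq C_0^{d/k}/\sqrt\delta$ for $1\leq k\leq d$;
\item $\mu(K)\leq C_0\,d^{1/3}\log^3(2d)/\sqrt\delta$.
\end{enumerate}
\end{theorem}

In the setting of Conjecture~\ref{conj} one can always take $z=0$ and $\delta=1$. Thus $C_0^{1/\vep}(P\cap(-P))$ contains more than $(1-\vep)d$ linearly independent lattice points for every $0<\vep\leq1$. For larger $\delta$ no dilation is needed.

\begin{corollary}\label{cor}
Let $P$ be a smooth lattice $d$-polytope containing the origin at lattice distance at least $\delta$ from every facet.
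\begin{enumerate}[label={\upshape(\arabic*)}]
\item If $0<\vep\leq 1$ and $\delta\geq C_0^{2/\vep}$, then $\mc E(P)$ spans a subspace of dimension greater than $(1-\vep)d$. In particular, $\mc E(P)\neq\{0\}$ if $\delta\geq C_0^2$.
\item If $\delta\geq 4C_0^2\,d^{2/3}\log^6(2d)$, then $\mc E(P)$ generates $M$.
\item If $\delta\geq 4C_0^2\,d^{8/3}\log^6(2d)$, then Conjecture~\ref{conj} holds for $P$.
\end{enumerate}
\end{corollary}

The reflexive polytopes, for which all the distances equal $1$, lie at the other extreme. They turn out to control the general case. We say that $P$ is \emph{stably Ewald} if $\mc E(P\times[-1,1]^r)$ contains a basis of $M\oplus\mb Z^r$ for some $r\geq0$.

\begin{theorem}[= Theorem~\ref{equivalence}]\label{main2}
All smooth reflexive polytopes, of all dimensions, are stably Ewald if and only if all smooth lattice polytopes with the origin in their interior are stably Ewald.
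\end{theorem}

The hypothesis and the shape of the bounds in Theorem~\ref{main} can be tested on polygons:
\begin{example}[= Example~\ref{examples}]
Parts (2) and (3) of Theorem~\ref{main} fail for lattice triangles that are not smooth. They also fail for smooth polygons if $\sqrt\delta$ is replaced by any larger power of $\delta$.
\end{example}

The proof of Theorem~\ref{main} takes place in the polar polytope $Q$ of $z-P$. We show that each $k$-dimensional rational section of $Q$ has volume at most $(C/\sqrt\delta)^k/k!$, with $C$ absolute (Theorem~\ref{sections}). For comparison, the polar of a general lattice polytope can have volume doubly exponential in $d$ (see \cite{BKN}). The argument has two steps. First, unimodular cones are small, so a large section of $Q$ meets many of them, and the corresponding vertices of $P$ give many lattice points in the polar of the section. This comparison between vertices and volume is in the spirit of Andrews' theorem \cite{And63}. Second, a body of small volume can have many lattice points only because of a dense sublattice, which we remove by passing to a quotient. Here we combine an $M$-ellipsoid with the canonical filtration of a lattice, following the methods of Regev and Stephens-Davidowitz \cite{RS24} and of Reis and Rothvoss \cite{RR23}. Theorem~\ref{main2} is elementary and is independent of these estimates.

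\section{A volume bound}
Our goal in this section is Theorem~\ref{sections}. For the normal fans of smooth polytopes we follow \cite{CLS}.

\begin{notation}\label{notation}
\begin{enumerate}[label={\upshape(\arabic*)}]
\item The letter $C$ denotes an absolute constant that is at least $1$. Its value may change from one occurrence to the next.
\item Rational subspaces and their quotients carry the induced lattices. On each such space and on its translates, $\vol$ is the Lebesgue measure for which the lattice has covolume $1$. On the zero space, a point has volume $1$.
\item The polar of a convex body $A$ with the origin in its interior is
\[
A^\circ:=\{x\mid\langle x,\xi\rangle\leq1\ \text{for all}\ \xi\in A\}.
\]
If $U\subseteq N_{\mb R}$ is a rational subspace and $q\colon M_{\mb R}\to U^*$ is the restriction map, then $q(M)$ is the lattice dual to $N\cap U$. For a convex body $B\subseteq M_{\mb R}$ with the origin in its interior, we have $(qB)^\circ=B^\circ\cap U$.
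\item $P,z,\delta$ and $K$ are as in Theorem~\ref{main}, and $\Delta$ is the inner normal fan of $P$. We write $v_\rho$ for the primitive generator of a ray $\rho\in\Delta(1)$, and $m_\sigma\in M$ for the vertex belonging to a maximal cone $\sigma$. Then
\[
P=\{x\in M_{\mb R}\mid\langle x-z,v_\rho\rangle\geq-a_\rho\ \text{for all}\ \rho\in\Delta(1)\},
\]
where $a_\rho\geq\delta$ is by definition the lattice distance from $z$ to the facet indexed by $\rho$.
\item We put $h(\xi):=\max_{x\in P}\langle z-x,\xi\rangle$ and $Q:=\{h\leq1\}=(z-P)^\circ$. Thus $h\geq0$ and $h(v_\rho)=a_\rho$. Moreover, $h(\xi)\geq\langle z-m_\sigma,\xi\rangle$, with equality exactly when $\xi\in\sigma$.
\end{enumerate}
\end{notation}

We use the following results from convex geometry.

\begin{lemma}\label{convex}
Let $A$ and $B$ be convex bodies in an $n$-dimensional space, with $B=-B$.
\begin{enumerate}[label={\upshape(\arabic*)}]
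\item {\upshape(Santal\'o \cite{San49})} There is a point $g$ in the interior of $A$ such that
\[
n!\vol(A)\vol((A-g)^\circ)\leq(2\pi)^n.
\]
If $A=-A$, one may take $g=0$.
\item {\upshape(Bourgain--Milman \cite{BM87})} $n!\vol(B)\vol(B^\circ)\geq C^{-n}$.
\item {\upshape(Milman, see \cite[Chapter 7]{Pis89})} There is an ellipsoid $E=-E$ such that each of $B$ and $E$ is covered by at most $C^n$ translates of the other.
\item {\upshape(Rudelson \cite{Rud00})} For every subspace $U$ of dimension $l\geq1$,
\[
\vol((A-A)\cap U)\leq\bigl(C\min\{n/l,\sqrt l\}\bigr)^l\max_a\vol(A\cap(a+U)).
\]
\end{enumerate}
\end{lemma}

Since $(n/l)^l\leq e^n$, the factor in (4) is at most $C^n$.

A Euclidean lattice is \emph{stable} if it has determinant $1$ and all its sublattices have determinant at least $1$. The quotient of a Euclidean lattice by a primitive sublattice is metrized by orthogonal projection.

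\begin{lemma}\label{lattices}
\begin{enumerate}[label={\upshape(\arabic*)}]
\item {\upshape(The canonical filtration, see \cite[Section 2]{RS24})} Every Euclidean lattice $\Lambda$ has a filtration $0=\Lambda_0\subset\cdots\subset\Lambda_s=\Lambda$ by primitive sublattices such that $\Lambda_i/\Lambda_{i-1}=\alpha_iL_i$, where the $L_i$ are stable and $0<\alpha_1<\cdots<\alpha_s$.
\item {\upshape(\cite[Section 6]{RS24} and \cite{KL25})} A stable lattice of rank $n$ has Euclidean covering radius at most $C\sqrt n$.
\item {\upshape(Reis--Rothvoss \cite{RR23})} For every origin-symmetric convex body $B\subseteq M_{\mb R}$,
\[
\mu(B)\leq C\log^3(2d)\max_q\,\vol(qB)^{-1/\operatorname{rank}q},
\]
where $q$ runs over the quotient maps by proper rational subspaces of $M_{\mb R}$, including the zero subspace.
\end{enumerate}
\end{lemma}

In (2), Regev and Stephens-Davidowitz prove the bound with an additional factor, namely the largest isotropic constant of a symmetric convex body of dimension at most $n$. That factor is bounded by the theorem of Klartag and Lehec.

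The next lemma is the form in which we need (1) and (2).

\begin{lemma}\label{quotient}
Let $\Lambda$ be a lattice of rank $n\geq1$, and let $B\subseteq\Lambda_{\mb R}$ be an origin-symmetric convex body. There is a quotient map $q$ by a rational subspace $V$, possibly $0$ or $\Lambda_{\mb R}$, such that
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $|qB\cap q\Lambda|\leq C^n$, and
\item $|B\cap\Lambda|\cdot\vol(qB)\leq C^n\vol(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the Euclidean structure in which the ellipsoid $E$ of Lemma~\ref{convex}(3) is the ball of radius $\sqrt n$. For a Euclidean lattice $L$, put
\[
\theta(L):=\sup_{x\in L_{\mb R}}\ \sum_{y\in x+L}e^{-2\pi|y|^2}.
\]
Summing over the fibers of the projection gives $\theta(L)\leq\theta(L')\theta(L/L')$ for every primitive sublattice $L'$. Also $\theta(\alpha L)\leq\theta(L)$ for $\alpha\geq1$.

Let $R$ be the covering radius of $L$. For $u$ in the Voronoi cell of the origin we have $|y+u|^2\leq2|y|^2+2R^2$. Integrating $e^{-\pi|y+u|^2}$ over this cell and summing over $y\in x+L$, we get
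\[
\theta(L)\leq e^{2\pi R^2}/\det L.
\]
If $L$ is stable of rank $r$, then Lemma~\ref{lattices}(2) now gives
\[
\theta(\alpha L)\leq C^r\max\{1,\alpha^{-r}\}\quad\text{for all}\ \alpha>0.
\]

Take the canonical filtration of $\Lambda$. Let $V$ be the span of $\Lambda_i$ for the largest $i$ with $\alpha_i\leq1$, and let $V=0$ if there is no such $i$. Multiplying the estimates for the successive quotients, we obtain
\[
\theta(q\Lambda)\leq C^n\quad\text{and}\quad\theta(\Lambda)\leq C^n/\det(\Lambda\cap V).
\]
Any ball of radius $\sqrt n$ contains at most $e^{2\pi n}\theta(L)$ points of $L$, and each of $B$ and $qB$ is covered by $C^n$ such balls. This proves (1), and it shows that $|B\cap\Lambda|\leq C^n/\det(\Lambda\cap V)$.

In any dimension, a ball of radius $\sqrt n$ has Euclidean volume at most $e^{\pi n}\int e^{-\pi|x|^2}dx=e^{\pi n}$. Hence $\vol(qB)\leq C^n/\det(q\Lambda)$, and therefore
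\[
|B\cap\Lambda|\cdot\vol(qB)\leq C^n/\det\Lambda.
\]
Finally, $E$ contains a unit cube and is covered by $C^n$ translates of $B$. So $1/\det\Lambda\leq C^n\vol(B)$, and (2) follows.
\end{proof}

Smoothness enters the proof of Theorem~\ref{main} only through the following count.

\begin{proposition}\label{count}
Let $U\subseteq N_{\mb R}$ be a rational subspace of dimension $l\geq1$, with restriction map $q\colon M_{\mb R}\to U^*$. Suppose that $A=Q\cap(a+U)$ has dimension $l$, and let $g$ be a point in its relative interior. Then $2(A-g)^\circ\subseteq U^*$ contains at least $(\delta/2)^l\,l!\vol(A)$ points of the coset $q(z)+q(M)$.
\end{proposition}
\begin{proof}
Put $A_0=\frac12(A+g)$. We call a set of the form $\sigma\cap A_0$, with $\sigma$ a maximal cone of $\Delta$, a \emph{cell} if it has dimension $l$. The cells cover $A_0$.

We first bound the volume of a cell. The generators of $\sigma$ form a basis of $N$. In the corresponding coordinates $t_1,\ldots,t_d$, the set $\sigma\cap Q$ is contained in
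\[
\{t_i\geq0,\ t_1+\cdots+t_d\leq1/\delta\}.
\]
Choose $l$ of these coordinates so that the projection onto them is injective on $U$. This projection maps $N\cap U$ into $\mb Z^l$, so it multiplies normalized volumes by a positive integer. It maps the cell into a simplex of volume $\delta^{-l}/l!$. Since $\vol(A_0)=2^{-l}\vol(A)$, there are at least $(\delta/2)^l\,l!\vol(A)$ cells.

For each cell choose a cone $\sigma$ that defines it, and put $x_\sigma=q(z-m_\sigma)$. Suppose $x_\sigma=x_\tau$. Then the functions $\langle z-m_\sigma,\cdot\rangle$ and $\langle z-m_\tau,\cdot\rangle$ differ by a constant on $a+U$. Each is at most $h$ and equals $h$ somewhere on $a+U$, so the constant is $0$. By Notation~\ref{notation}(5), $\sigma\cap A_0=\tau\cap A_0$. Thus different cells give different points.

It remains to locate $x_\sigma$. Pick $\eta\in A$ with $\frac12(\eta+g)\in\sigma$. For every $\xi\in A$ we have $\frac12(\eta+\xi)\in Q$, and so
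\[
\tfrac12\langle x_\sigma,\xi-g\rangle\leq h\bigl(\tfrac12(\eta+\xi)\bigr)-h\bigl(\tfrac12(\eta+g)\bigr)\leq1.
\]
Hence $x_\sigma\in2(A-g)^\circ$.
\end{proof}

\begin{theorem}\label{sections}
For every rational subspace $W\subseteq N_{\mb R}$ of dimension $k\geq1$ and every $a\in N_{\mb R}$,
\[
k!\vol(Q\cap(a+W))\leq(C/\sqrt\delta)^k.
\]
\end{theorem}
\begin{proof}
We may assume that $A=Q\cap(a+W)$ has dimension $k$. Put
\[
D=A-A\subseteq W\quad\text{and}\quad B=\delta^{-1/2}D^\circ\subseteq W^*.
\]
Let $\Lambda\subseteq W^*$ be the image of $M$, and let $q$ and $V$ be given by Lemma~\ref{quotient} for $B$ and $\Lambda$. We claim that
\begin{equation}\label{claim}\tag{1.1}
\vol(qB)\geq C^{-k}.
\end{equation}

Let $U\subseteq W$ be the annihilator of $V$, and let $l=\dim U$. The claim is clear if $l=0$, so suppose $l\geq1$. We identify $q$ with the restriction map $W^*\to U^*$. Then $qB=\delta^{-1/2}(D\cap U)^\circ$. Let $A'$ be a section of $A$ parallel to $U$ of largest volume, and put $X=l!\vol(A')$. Lemma~\ref{convex}(4) gives $l!\vol(D\cap U)\leq C^kX$. Together with Lemma~\ref{convex}(2), this yields
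\begin{equation}\label{lower}\tag{1.2}
\delta^{l/2}X\vol(qB)\geq C^{-k}.
\end{equation}

Choose $g\in A'$ as in Lemma~\ref{convex}(1), and put $G=(A'-g)^\circ$. Then $\vol(G)\leq(2\pi)^l/X$. Since $A'-g\subseteq D\cap U$ and $\delta\geq1$, we also have $qB\subseteq G$. The body $A'$ is a section of $Q$, so Proposition~\ref{count} provides a set $S\subseteq2G$ that lies in one coset of $q\Lambda$ and satisfies $|S|\geq(\delta/2)^lX$.

The bodies $s+\frac12qB$ with $s\in S$ are contained in $3G$. If two of them meet, their centers differ by an element of $qB\cap q\Lambda$. By Lemma~\ref{quotient}(1), no point lies in more than $C^k$ of them. Comparing volumes,
\[
(\delta/2)^lX\cdot2^{-l}\vol(qB)\leq C^k\,3^l(2\pi)^l/X.
\]
In other words, $\delta^lX^2\vol(qB)\leq C^k$. Dividing the square of (\ref{lower}) by this inequality proves (\ref{claim}).

Since $0\in B\cap\Lambda$, Lemma~\ref{quotient}(2) and (\ref{claim}) give $\vol(B)\geq C^{-k}$. By Lemma~\ref{convex}(1),
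\[
k!\vol(A)\leq k!\vol(D)\leq\frac{(2\pi)^k}{\vol(D^\circ)}=\frac{(2\pi)^k}{\delta^{k/2}\vol(B)}\leq(C/\sqrt\delta)^k.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}
We first pass from sections of $Q$ to projections of $K$.

\begin{proposition}\label{projections}
If $q$ is a rational quotient map of $M_{\mb R}$ of rank $k\geq1$, then
\[
\vol(qK)\geq\left(\frac{\sqrt\delta}{C\min\{d/k,\sqrt k\}}\right)^k.
\]
\end{proposition}
\begin{proof}
Let $W\subseteq N_{\mb R}$ be the annihilator of $\ker q$. Since $0\in Q$, we have
\[
K^\circ=\conv(Q\cup(-Q))\subseteq Q-Q,
\]
and hence $(qK)^\circ\subseteq(Q-Q)\cap W$. By Lemma~\ref{convex}(4) and Theorem~\ref{sections},
\[
k!\vol((qK)^\circ)\leq\bigl(C\min\{d/k,\sqrt k\}/\sqrt\delta\bigr)^k.
\]
Now apply Lemma~\ref{convex}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It is enough to prove each part with some absolute constant, and then to take $C_0$ large enough. Part (1) is the case $k=d$ of Proposition~\ref{projections}. Part (3) follows from the same proposition and Lemma~\ref{lattices}(3), because $\min\{d/k,\sqrt k\}\leq d^{1/3}$ for all $k$.

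For (2), put $B=K/\sqrt\delta$. Since $(d/l)^l\leq e^d$ for $1\leq l\leq d$, Proposition~\ref{projections} gives $\vol(qB)\geq C^{-d}$ for every rational quotient map $q$. This also holds in rank $0$. By Lemma~\ref{quotient}(2), there is an absolute constant $C_1\geq1$ such that
\begin{equation}\label{few}\tag{2.1}
|B\cap M|\leq C_1^d\vol(B).
\end{equation}

Suppose that $t\geq1$ and that $tB\cap M$ spans a subspace $V$ of dimension at most $d-k$. By the usual packing estimate, $tB\cap V$ is covered by at most $(4t+1)^{\dim V}\leq(5t)^{d-k}$ translates of $\frac12B\cap V$. Each of these contains at most $|B\cap M|$ lattice points, since the differences of these points lie in $B$. From (\ref{few}) we get
\[
|tB\cap M|\leq(5t)^{d-k}C_1^d\vol(B).
\]
On the other hand, averaging over translations shows that some translate of $\frac t2B$ contains at least $(t/2)^d\vol(B)$ lattice points. Taking differences again,
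\[
|tB\cap M|\geq(t/2)^d\vol(B).
\]
The two inequalities force $t^k\leq(10C_1)^d$. Therefore
\[
\sqrt\delta\,\lambda_{d-k+1}(K)=\lambda_{d-k+1}(B)\leq(10C_1)^{d/k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Apply Theorem~\ref{main} with $z=0$, so that $K\cap M=\mc E(P)$. For (1), take $k=\lceil\vep d\rceil$. Then $d/k\leq1/\vep$ and $d-k+1>(1-\vep)d$.

For (2) and (3), write $\mu=\mu(K)$. The sets $m+\mu K$ with $m\in M$ form a locally finite closed cover of the connected space $M_{\mb R}$. If two of them meet, their centers differ by an element of $2\mu K$. Hence $2\mu K\cap M$ generates $M$. The hypothesis of (2) gives $2\mu\leq1$, which proves (2).

We also see that $2\mu K$ contains linearly independent lattice points $u_1,\ldots,u_d$. By the Hermite normal form, $M$ has a basis whose elements are linear combinations of the $u_i$ with coefficients in $[0,1]$. This basis lies in $2d\mu K$, and the hypothesis of (3) gives $2d\mu\leq1$.
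\end{proof}

\begin{example}\label{examples}
Let $\delta\geq2$ be an integer, $M=\mb Z^2$ and $z=(0,\delta)$.

The triangle with vertices $(0,0)$ and $(\pm1,2\delta)$ has all three edges at lattice distance $\delta$ from $z$. The corresponding body $K$ lies in the strip $|x|\leq\frac12$. So $\lambda_2(K)\geq2$ and $\mu(K)\geq1$ for every $\delta$.

Next, let $P$ be the polygon defined by
\[
|x|\leq\delta,\qquad y\leq\delta^2+2\delta,\qquad y-ix+\tfrac12i(i+1)\geq0\quad(i\in\mb Z,\ -\delta\leq i<\delta).
\]
Its lower vertices are the points $(i,\frac12i(i-1))$ with $|i|\leq\delta$, and its lower edges have directions $(1,i)$. Thus $P$ is smooth, and $z$ has lattice distance at least $\delta$ from every edge. Since $P$ lies above the parabola $y=\frac12x(x-1)$, every $(x,y)\in K$ satisfies $x^2\leq2\delta$. Hence $2\mu(K)\geq\lambda_2(K)\geq1/\sqrt{2\delta}$.
\end{example}

\section{Some relations with the conjectures of Ewald and Oda}
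\begin{lemma}\label{stable}
A lattice polytope $P$ with the origin in its interior is stably Ewald if and only if $\mc E(P)$ generates $M$.
\end{lemma}
\begin{proof}
We have $\mc E(P\times[-1,1]^r)=\mc E(P)\times\{-1,0,1\}^r$. A basis contained in this set projects to a generating set of $M$.

Conversely, let $u_1,\ldots,u_s\in\mc E(P)$ generate $M$. The resulting surjection $\mb Z^s\to M$ splits. So $M\oplus\mb Z^{r}$, with $r=s-d$, has a basis $b_1,\ldots,b_s$ whose components in $M$ are the $u_i$. Suppose that the $p$-th coordinate of the $\mb Z^r$-component of some $b_i$ has absolute value at least $2$, and let $\eta=\pm1$ be its sign. Pass to $M\oplus\mb Z^{r+1}$, adjoin the vector $b_{s+1}=e_{r+1}-\eta e_p$, and replace $b_i$ by $b_i+b_{s+1}$. The result is again a basis with components in $\mc E(P)$. The sum of $\max\{|c|-1,0\}$ over all coordinates $c$ outside $M$ has dropped by one. After finitely many such steps, all these coordinates lie in $\{-1,0,1\}$.
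\end{proof}

The polytope in the next proposition is an iterated wedge over $P$. Haase and Melnikov \cite{HM06} used wedges to realize lattice polytopes as faces of reflexive ones, and wedges of toric manifolds appear in \cite{Ewa86,BBCG}. What we add is their effect on symmetric lattice points.

\begin{proposition}\label{wedge}
Let $P$ be a smooth lattice polytope with the origin in its interior. There are a smooth reflexive polytope $\widetilde P\subseteq\widetilde M_{\mb R}$ and a surjection of lattices $\widetilde M\to M$ that maps $\mc E(\widetilde P)$ into $\mc E(P)$.
\end{proposition}
\begin{proof}
Write $P=\{x\mid\langle x,v_\rho\rangle\geq-a_\rho\}$, where the $a_\rho$ are positive integers. Introduce variables $y_{\rho,i}$ for $1\leq i\leq a_\rho$, and put
\begin{align*}
\widetilde M&=\Bigl\{(x,y)\Bigm| x\in M,\ y_{\rho,i}\in\mb Z,\ \sum_iy_{\rho,i}=\langle x,v_\rho\rangle\ \text{for all}\ \rho\Bigr\},\\
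\widetilde P&=\{(x,y)\in\widetilde M_{\mb R}\mid y_{\rho,i}\geq-1\ \text{for all}\ \rho,i\}.
\end{align*}
The map $(x,y)\mapsto x$ sends $\widetilde M$ onto $M$, and it sends $\widetilde P$ onto $P$ with bounded fibers. So $\widetilde P$ is a polytope with the origin in its interior, and $\mc E(\widetilde P)$ is mapped into $\mc E(P)$.

Let $(x,y)$ be a vertex of $\widetilde P$. For each $\rho$, at most one $y_{\rho,i}$ exceeds $-1$, since otherwise we could perturb two of them in opposite directions. Choose $i(\rho)$ so that $y_{\rho,i}=-1$ for $i\neq i(\rho)$. These equations define a face that projects isomorphically onto $P$. Hence $x=m_\sigma$ for a maximal cone $\sigma$, and $(x,y)\in\widetilde M$.

The inequalities that are tight at $(x,y)$ are those with $i\neq i(\rho)$, together with those with $i=i(\rho)$ and $\rho\subseteq\sigma$. The corresponding linear forms generate the same group as the forms $y_{\rho,i}$ for $i\neq i(\rho)$ and $\langle x,v_\rho\rangle$ for $\rho\subseteq\sigma$. The latter are a basis of the dual of $\widetilde M$, because $P$ is smooth, and the two families have the same size. So the tight forms are a basis as well. Thus $\widetilde P$ is smooth, and each of its facets has lattice distance $1$ from the origin.
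\end{proof}

\begin{theorem}\label{equivalence}
The following statements, each taken in all dimensions, are equivalent.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item Every smooth reflexive polytope is stably Ewald.
\item Every smooth lattice polytope with the origin in its interior is stably Ewald.
\item For every smooth lattice polytope $P$ with the origin in its interior, $\mc E(P)$ generates $M$.
\end{enumerate}
In particular, all three follow from Ewald's conjecture.
\end{theorem}
\begin{proof}
Lemma~\ref{stable} shows that (2) and (3) are equivalent, and (1) is a special case of (2). If (1) holds, then $\mc E(\widetilde P)$ generates $\widetilde M$ in Proposition~\ref{wedge}, and therefore $\mc E(P)$ generates $M$.
\end{proof}

So a smooth polytope whose symmetric lattice points do not generate the lattice would disprove Ewald's conjecture, whether or not it is reflexive.

We turn to Oda's problem \cite{Oda08}. It asks in particular whether each lattice point of $P_1+P_2$ is a sum of lattice points of $P_1$ and $P_2$, when $P_1$ and $P_2$ are smooth with the same normal fan. For $P_1=P_2$ this was recently proved in dimension three (see \cite{CL26}), and it is open in general. Crespo, Pelayo and Santos \cite{CPS} related this problem to their notion of a neat polytope, which they used to study Ewald's condition for bundles. Theorem~\ref{equivalence} gives an implication from Ewald's conjecture to a case of Oda's problem.

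\begin{corollary}\label{neat}
Assume Ewald's conjecture in all dimensions. Let $P,P_1,P_2$ be smooth lattice polytopes with the same normal fan such that $P_1+P_2=2P$. Then $2z\in(P_1\cap M)+(P_2\cap M)$ for every $z\in P\cap M$.
\end{corollary}
\begin{proof}
Let $F$ be the face of $P$ that has $z$ in its relative interior, and let $F_1,F_2$ be the corresponding faces of $P_1,P_2$. Corresponding vertices $m_1,m_2$ of $F_1,F_2$ satisfy $m_1+m_2\in2M$, and so $\frac12(m_2-m_1)\in M$. Fix one such pair and put $c=\frac12(m_2-m_1)$. Translate $F,F_1,F_2$ by $-z,\ c-z,\ -c-z$, respectively. The three faces then span the same linear subspace. Replacing the polytopes by these faces, we may assume that $z=0$ is interior to $P$, the case of a vertex being clear.

Put $R=\conv\bigl(P_1\times\{-1\}\cup P_2\times\{1\}\bigr)$. This is combinatorially a prism, and its lateral edges have the integral directions $(\frac12(m_2-m_1),1)$. So $R$ is smooth, and the origin is in its interior. By Theorem~\ref{equivalence}, $\mc E(R)$ generates $M\oplus\mb Z$, and hence contains a point $(u,1)$. Then $-u\in P_1$ and $u\in P_2$, as required.
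\end{proof}

Without any conjecture, Theorem~\ref{main} shows that a counterexample with $P_1=P_2$ can only occur near the boundary.

\begin{corollary}\label{holes}
Let $P$ be a smooth lattice $d$-polytope. If $w\in2P\cap M$ is not a sum of two lattice points of $P$, then $w$ has lattice distance less than $2C_0^2\,d^{2/3}\log^6(2d)$ from some facet of $2P$.
\end{corollary}
\begin{proof}
Otherwise Theorem~\ref{main}(3) applies to $z=w/2$ with $\delta=C_0^2\,d^{2/3}\log^6(2d)\geq1$, and it gives $\mu(K)\leq1$. Then $z+K=P\cap(w-P)$ contains a lattice point $y$, and $w=y+(w-y)$ is a decomposition.
\end{proof}

The factor $d^{1/3}$ in Theorem~\ref{main}(3) arises only when we pass from sections of $Q$ to sections of $Q-Q$. That step does not use smoothness, which leads to the following question.

\begin{question}
With $K$ as in Theorem~\ref{main}, is there an absolute constant $C$ such that $\vol(qK)\geq(\sqrt\delta/C)^k$ for every rational quotient map $q$ of rank $k$?
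\end{question}

By Lemma~\ref{lattices}(3), a positive answer would show that the lattice points of a polylogarithmic dilate of $P\cap(-P)$ generate $M$, for every $P$ as in Conjecture~\ref{conj}.

\end{document}
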